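\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathrm{I}\{#1\}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\nb}{ne}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\CIM}{CIM}
\DeclareMathOperator{\CGP}{CGP}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Edges of Characteristic Imset Polytopes Beyond Trees}
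\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linusson, Restadh and Solus determined the edges of the characteristic imset polytope $\CIM_G$ when the skeleton $G$ is a tree or a cycle. We characterize the edges of $\CIM_G$ for every graph $G$, and deduce the linear bound on its diameter conjectured by Restadh. On a minor-closed class of skeletons the criterion can be tested in polynomial time if the treewidth is bounded, and it is coNP-complete otherwise. For the whole polytope $\CIM_p$ we prove that recognizing edges is EXPTIME-complete, so no polynomial-time criterion exists. We also settle three questions on the rhombus criterion: it holds for $\CIM_p$ exactly when $p\le5$, it fails for $\CIM_G$ already in treewidth two, and it fails for the chordal graph polytope.
\end{abstract}

\maketitle

\section{Introduction}

Let $\GG$ be a directed acyclic graph (DAG) on $[p]=\{1,\dots,p\}$. Its \emph{characteristic imset}, due to Studen\'y, Hemmecke and Lindner \cite{SHL10}, is the vector indexed by the sets $S\subseteq[p]$ with $|S|\ge2$ whose entries are
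\begin{equation}\label{eq:imset}
c_\GG(S)\coloneqq\sum_{v\in S}\ind{S\setminus\{v\}\subseteq\pa_\GG(v)}.
\end{equation}
Here $\pa_\GG(v)$ is the set of parents of $v$ and $\mathrm I$ denotes an indicator. By acyclicity at most one summand is non-zero. The convex hull of these $0/1$-vectors is the \emph{characteristic imset polytope} $\CIM_p$, and the DAGs with a given skeleton $G$ span a face $\CIM_G$. The usual scores for learning a DAG from data are affine functions on $\CIM_p$, and several greedy causal discovery algorithms move along its edges \cite{LRS20}.

The edges of $\CIM_G$ were determined by Linusson, Restadh and Solus \cite{LRS22} for forests, for cycles, and for some graphs for which $\CIM_G$ is a simplex. When $G$ is a tree they are the \emph{essential flips}, and every non-edge $\conv(c_\GG,c_\HH)$ is explained by two other vertices with sum $c_\GG+c_\HH$. Those authors asked whether all non-edges of every $\CIM_G$ arise in this way. Linusson and Restadh \cite{LR23} named this property the \emph{rhombus criterion}. They verified it by computer for $\CIM_p$ with $p\le5$, asked whether it holds for all $p$, and conjectured it for the chordal graph polytope. Restadh \cite{R23} bounded the diameter of $\CIM_G$ by the number of edges of $G$, and conjectured a bound linear in $p$. More recent work concerns facets, for tree skeletons \cite{HJS24} and for bounded in-degree \cite{CHP26}.

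In this paper we remove all assumptions on the skeleton. Let $\Delta$ be the set of nodes at which two DAGs $\GG$ and $\HH$ with skeleton $G$ have different v-structures. In Section~\ref{sec:skeletons} we single out certain subsets of $\Delta$, the \emph{switches}, by two graphical conditions. We show that they index the vertices of a face of dimension at most $|\Delta|$ through $c_\GG$ and $c_\HH$. The two vertices form an edge if and only if no family of proper switches covers $\Delta$ evenly (Theorem~\ref{thm:main}).

Unlike an essential flip, this condition is global. In Section~\ref{sec:formulas} we see that this cannot be avoided: every $0/1$-polytope is a face of $\CIM_G$ for a planar bipartite $G$, and the edge problem for such $G$ is coNP-hard (Theorem~\ref{thm:universal}). Results of this kind are known for traveling salesman polytopes, by Billera and Sarangarajan \cite{BS96} and Papadimitriou \cite{P78}. If the skeletons may differ, the problem becomes EXPTIME-complete (Theorem~\ref{thm:exp}). Thus a polynomial-time description of the edges of $\CIM_p$ is ruled out unconditionally.

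The rhombus criterion for $\CIM_p$ is settled in Section~\ref{subsec:six}. Section~\ref{sec:examples} recovers the theorem on trees and gives counterexamples to the criterion in treewidth two and for the chordal graph polytope. In Section~\ref{sec:applications} we prove Restadh's conjecture (Theorem~\ref{thm:diameter}) and determine the complexity of the edge problem on every minor-closed class of skeletons (Theorem~\ref{thm:dichotomy}).

\subsection{Preliminaries}

We write $\nb_G(v)$ for the set of neighbors of $v$ in $G$. A \emph{v-structure at $v$} is an induced subgraph $u\to v\leftarrow w$. The entries of $c_\GG$ on pairs record the skeleton, and every clique $S$ of the skeleton has $c_\GG(S)=1$.

\begin{theorem}[\cite{VP90,SHL10}]
Two DAGs have the same characteristic imset if and only if they have the same skeleton and the same v-structures.
\end{theorem}

Such DAGs are called \emph{Markov equivalent}. Since $\CIM_G$ is a face of $\CIM_p$, two of its vertices are adjacent in one of these polytopes if and only if they are adjacent in the other.

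Let $\alpha\neq\beta$ be vertices of a polytope $Q$. A \emph{mixture} for $\alpha,\beta$ is a random vertex of $Q$ with expectation $(\alpha+\beta)/2$. Outcomes of probability zero are always discarded. The following facts are standard.

\begin{lemma}\label{lem:mixture}
The vertices of the smallest face containing $\alpha$ and $\beta$ are the values taken by mixtures. In particular, the following are equivalent:
\begin{enumerate}
\item $\conv(\alpha,\beta)$ is not an edge of $Q$;
\item some mixture takes a value other than $\alpha$ and $\beta$;
\item some convex combination of the other vertices lies in $\conv(\alpha,\beta)$.
\end{enumerate}
\end{lemma}

A combination as in (3) becomes a mixture once we add suitable weights on $\alpha$ and $\beta$. A \emph{rhombus} for $\alpha,\beta$ is a pair of other vertices with sum $\alpha+\beta$, and $Q$ satisfies the \emph{rhombus criterion} if every non-edge has a rhombus. By a mixture for two DAGs we mean a random DAG whose imset is a mixture for their imsets.

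\subsection{An example on six nodes}\label{subsec:six}

We begin with a non-edge that is explained by three vertices but not by two.

\begin{theorem}\label{thm:six}
The polytope $\CIM_p$ satisfies the rhombus criterion if and only if $p\le5$.
\end{theorem}

\begin{proof}
The case $p\le5$ is the computation in \cite{LR23}. Adding isolated nodes, it suffices to give a counterexample for $p=6$. Define $\GG$ and $\HH$ by their parent sets:
\[
\begin{array}{c|cccccc}
v&1&2&3&4&5&6\\\hline
\pa_\GG(v)&\{2,6\}&\emptyset&\{2,4\}&\emptyset&\{4,6\}&\emptyset\\
\pa_\HH(v)&\{5\}&\{1\}&\emptyset&\{1,3\}&\{3\}&\{4,5\}
\end{array}
\]
For $i\in[3]$, let $\DD_i$ take the parent sets of $2i-1$ and $2i$ from $\HH$ and the others from $\GG$. The graphs $\GG,\HH,\DD_1,\DD_2,\DD_3$ have distinct skeletons, and they have the topological orders $246135$, $351246$, $465123$, $261345$, $243561$. By \eqref{eq:imset},
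\[
c_{\DD_1}+c_{\DD_2}+c_{\DD_3}=2c_\GG+c_\HH,
\]
so $\conv(c_\GG,c_\HH)$ is not an edge.

Suppose that $c_\cA+c_\cB=c_\GG+c_\HH$. The right-hand side is $2$ on the sets $12$, $34$, $56$, $456$. It is $1$ on the pairs $14$, $15$, $16$, $23$, $35$, $45$, $46$ and on the triples $126$, $134$, $234$, and it is $0$ elsewhere. In particular, none of $145$, $146$, $156$, $345$ is a triangle in $\cA$ or $\cB$.

Both DAGs have value $1$ on $456$, so each contains one of the edges $45$ and $46$. Say $45\in\cA$ and $46\in\cB$. The triple $345$ then gives $35\in\cB$. As $13$ and $24$ are never edges, the value $1$ on $134$ means $1\to4\leftarrow3$, and the value $1$ on $234$ means $2\to3\leftarrow4$. These cannot occur together, so $14$ and $23$ lie in different DAGs.

Assume $14\in\cA$ and $23\in\cB$. The triple $145$ gives $15\in\cB$, so the skeleton of $\cB$ contains the cycle $1,2,3,5$. The last node of this cycle in a topological order, with its two neighbors on the cycle, forms a triple on which $c_\cB=1$. No subset of $\{1,2,3,5\}$ is among the listed triples, a contradiction.

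Hence $14\in\cB$ and $23\in\cA$. The triples $146$ and $156$ give $16\in\cA$ and $15\in\cB$. Now $\cA$ and $\cB$ have the skeletons of $\GG$ and $\HH$. The sets $126$ and $234$ are disconnected in $\cB$, and $134$ is disconnected in $\cA$. Thus $c_\cA=c_\GG$ and $c_\cB=c_\HH$, and there is no rhombus.
\end{proof}

\section{Arbitrary Skeletons}\label{sec:skeletons}

In this section $G$ is any graph on $[p]$, and all DAGs have skeleton $G$. The proof for trees in \cite{LRS22} starts from the fact, obtained there by M\"obius inversion, that the star at each node gives a simplex. In the presence of triangles, the imset no longer tells us which node of a set is the common child of the others. We first isolate the part of a parent set that it does determine.

\subsection{Cores and Switches}

For $S\subseteq[p]$, let $\core(S)$ be the set of nodes of $S$ that are non-adjacent to some other node of $S$. A set $R$ with $\core(R)=R$ is a \emph{core}. Every $\core(S)$ is a core, and a core is contained in $S$ if and only if it is contained in $\core(S)$. Put
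\[
\pa^*_\DD(v)\coloneqq\core(\pa_\DD(v)).
\]
The v-structures of $\DD$ at $v$ correspond to the non-adjacent pairs in $\pa^*_\DD(v)$. Hence they determine this set and are determined by it.

\begin{lemma}\label{lem:core}
\begin{enumerate}
\item If $R=\core(S)$ is non-empty, then $c_\DD(S)=1$ if and only if $R\subseteq\pa^*_\DD(u)$ for some $u\in S\setminus R$.
\item For each node $v$ and each core $R\subseteq\nb_G(v)$ there is an affine function $y_{v,R}$ such that $y_{v,R}(c_\DD)=\ind{\pa^*_\DD(v)=R}$ for all $\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $U=S\setminus R$ consists of the nodes adjacent to all other nodes of $S$. If $S\setminus\{u\}\subseteq\pa_\DD(u)$ with $u\in S$, then $u\in U$ and $R\subseteq\pa^*_\DD(u)$. Conversely, suppose $R\subseteq\pa^*_\DD(u)$ with $u\in U$. Then the last node of $U$ in a topological order is also the last node of $S$, so all other nodes of $S$ are its parents. This proves (1).

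For a non-empty core $R\subseteq\nb_G(v)$, part (1) gives
\[
c_\DD(R\cup\{v\})=\sum_{R'\supseteq R}\ind{\pa^*_\DD(v)=R'},
\]
where $R'$ runs over the cores in $\nb_G(v)$. For $R=\emptyset$ the sum is $1$. M\"obius inversion on the poset of these cores gives (2).
\end{proof}

Fix two DAGs $\GG$ and $\HH$ that are not Markov equivalent, and let
\[
\Delta\coloneqq\{v\in[p]\colon \pa^*_\GG(v)\neq\pa^*_\HH(v)\}.
\]
We say that a core \emph{changes at $v$} if it is contained in exactly one of $\pa^*_\GG(v)$ and $\pa^*_\HH(v)$. Two neighbors in $G$ are \emph{tied} if some core changes at both of them. Tied nodes lie in $\Delta$ and have a common neighbor, so there are no ties when $G$ is triangle-free.

\begin{definition}[Switch]\label{def:switch}
For $A\subseteq\Delta$, let $P_A(v)=\pa^*_\HH(v)$ if $v\in A$, and $P_A(v)=\pa^*_\GG(v)$ otherwise. We call $A$ a \emph{switch} if
\begin{enumerate}
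\item no node of $A$ is tied to a node outside $A$, and
\item there is a DAG $\DD_A$ with $\pa^*_{\DD_A}(v)=P_A(v)$ for all $v$.
\end{enumerate}
A switch other than $\emptyset$ and $\Delta$ is \emph{proper}. A \emph{balanced family} is a non-empty finite list of proper switches, repetitions allowed, in which all nodes of $\Delta$ occur equally often.
\end{definition}

Condition (2) will be expressed by forbidden configurations in Proposition~\ref{prop:obstruction}. The next example shows the role of condition (1).

\begin{example}
Let $G$ be $K_4$ without the edge $12$. Let $\GG$ have v-structures at both $3$ and $4$, and let $\HH$ have none. Every subset of $\Delta=\{3,4\}$ satisfies (2). However, the core $\{1,2\}$ changes at both nodes, so there is no proper switch. In agreement with the theorem below, $\CIM_G$ is a simplex \cite{LRS22}.
\end{example}

\begin{theorem}\label{thm:main}
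Let $G$ be any graph, and let $\GG$ and $\HH$ be DAGs with skeleton $G$ that are not Markov equivalent. Then $\conv(c_\GG,c_\HH)$ is an edge of $\CIM_G$ if and only if there is no balanced family of switches.

If a balanced family exists, then there is one with at most $|\Delta|$ distinct members. There is a rhombus for $c_\GG,c_\HH$ if and only if two proper switches partition $\Delta$.
\end{theorem}

This will follow from a description of a face through $c_\GG$ and $c_\HH$. A similar face of the chordal graph polytope appears in \cite{LR23}. We write $\chi_A\in\mathbb R^\Delta$ for the incidence vector of $A$.

\begin{proposition}\label{prop:face}
The imsets $c_{\DD_A}$, where $A$ is a switch, are the vertices of a face $F$ of $\CIM_G$. The map $c_{\DD_A}\mapsto\chi_A$ extends to an affine isomorphism from $F$ to $\conv(\chi_A\colon A\text{ a switch})$.
\end{proposition}

\begin{proof}
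We obtain $F$ as the common zero set of affine functions that are non-negative on $\CIM_G$. First take all $y_{v,R}$ with $R\notin\{\pa^*_\GG(v),\pa^*_\HH(v)\}$. They vanish at $c_\DD$ exactly when $\pa^*_\DD=P_A$ for some $A\subseteq\Delta$.

Next, for each tied pair $u,v$ choose a core $R$ that changes at both, and consider the coordinates
\[
\alpha=c_\DD(R\cup\{u\}),\qquad\beta=c_\DD(R\cup\{v\}),\qquad\gamma=c_\DD(R\cup\{u,v\}).
\]
By Lemma~\ref{lem:core}, every DAG has $\gamma=\max(\alpha,\beta)$. When $\pa^*_\DD=P_A$, the coordinate $\alpha$ has the same value as for $\GG$ if and only if $u\notin A$, and likewise for $\beta$ and $v$.

If $\alpha=\beta$ for $\GG$, we take the functions $\gamma-\alpha$ and $\gamma-\beta$. They both vanish exactly when $\alpha=\beta$. If $\alpha\neq\beta$ for $\GG$, we take $1-\gamma$ and $\alpha+\beta-\gamma$. They both vanish exactly when $\alpha\neq\beta$. In either case the condition says that $A$ contains both or neither of $u$ and $v$. Hence the resulting face $F$ has the stated vertices.

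For $v\in\Delta$ we have $\chi_A(v)=y_{v,\pa^*_\HH(v)}(c_{\DD_A})$, so $\chi_A$ depends affinely on $c_{\DD_A}$. For the inverse map, fix a set $S$ and let $R=\core(S)$. If $R$ is empty, or if $R\subseteq\pa^*_\GG(u)\cap\pa^*_\HH(u)$ for some $u\in S\setminus R$, then $c_{\DD_A}(S)=1$ for every switch $A$. Otherwise, by Lemma~\ref{lem:core}, only the nodes of $S\setminus R$ at which $R$ changes can make $c_{\DD_A}(S)$ equal to $1$. If there are none, the coordinate is always $0$. If there are some, they are pairwise tied, so a switch contains all or none of them. For any one of them, say $u$, we get
\[
c_{\DD_A}(S)=c_\GG(S)+\chi_A(u)\bigl(c_\HH(S)-c_\GG(S)\bigr).
\]
Thus every coordinate of $c_{\DD_A}$ is an affine function of $\chi_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The isomorphism of Proposition~\ref{prop:face} sends $c_\GG$ to $\zero$ and $c_\HH$ to $\chi_\Delta$. By Lemma~\ref{lem:mixture}, these are non-adjacent if and only if some convex combination of incidence vectors of proper switches is a multiple of $\chi_\Delta$. Equivalently,
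\begin{equation}\label{eq:balanced}
\zero\in\conv\Bigl(\chi_A-\tfrac{|A|}{|\Delta|}\chi_\Delta\colon A\text{ a proper switch}\Bigr).
\end{equation}
The weights can be taken rational, and clearing denominators gives a balanced family. Conversely, a balanced family gives such weights. The points in \eqref{eq:balanced} lie in a space of dimension $|\Delta|-1$, so by Carath\'eodory's theorem $|\Delta|$ of them suffice. Finally, a rhombus must lie in $F$, where it corresponds to an equation $\chi_A+\chi_B=\chi_\Delta$ with $A$ and $B$ proper switches.
\end{proof}

\subsection{The Graphical Side of Switches}

Let $A\subseteq\Delta$ and $W\subseteq[p]$. A node $v\in W$ is \emph{free in $W$} if
\[
v\notin P_A(u)\text{ for all }u\in W,\qquad\text{and}\qquad\core(\nb_G(v)\cap W)\subseteq P_A(v).
\]
An \emph{obstruction} for $A$ is a non-empty set $W$ with no free node. The proof below is the sink elimination procedure of Dor and Tarsi \cite{DT92}, written in terms of cores.

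\begin{proposition}\label{prop:obstruction}
Condition (2) of Definition~\ref{def:switch} holds if and only if $A$ has no obstruction. Whether $A$ is a switch can be decided in polynomial time.
\end{proposition}

\begin{proof}
If $\DD_A$ exists, then the last node of $W$ in a topological order is free in $W$. Conversely, start with $W=[p]$. Repeatedly choose a free node $v$, give it the parents $\nb_G(v)\cap W$, and delete it from $W$. This either stops at an obstruction or produces a DAG. In the second case, no element of $P_A(v)$ was deleted before $v$, since it was not free while $v$ was present. So the core $P_A(v)$ is contained in $\core(\nb_G(v)\cap W)$ when $v$ is deleted, and freeness gives equality. Hence the DAG is as required.

It remains to find the ties. Suppose $R$ changes at $u$ and $v$. Choose $\cA,\cB\in\{\GG,\HH\}$ with $R\subseteq\pa^*_\cA(u)\cap\pa^*_\cB(v)$. The core of this intersection contains $R$, so it also changes at $u$ and $v$. Thus only four cores need to be tested for each edge of $G$.
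\end{proof}

\section{Formulas as Faces}\label{sec:formulas}

We now show that Theorem~\ref{thm:main} cannot be replaced by a simple rule, and that $\CIM_p$ is much harder still. In this section DAGs need not share a skeleton.

Given DAGs $\GG$ and $\HH$, call a node $v$ \emph{anchored} if it has two parents $v',v''$ in both DAGs that have no other neighbor in either. These \emph{anchors} make the whole parent set of $v$ visible in the imset, much like the intervention nodes of \cite{HJS24}.

\begin{lemma}\label{lem:anchor}
Let $\DD$ be a mixture for $\GG$ and $\HH$, and let $u$ and $v$ be anchored.
\begin{enumerate}
\item The anchors of $v$ have no parents in $\DD$, and $\pa_\DD(v)$ is uniformly distributed on $\{\pa_\GG(v),\pa_\HH(v)\}$.
\item If $u\to v$ in $\GG$ and $v\to u$ in $\HH$, then $\pa_\DD(u)=\pa_\GG(u)$ if and only if $\pa_\DD(v)=\pa_\GG(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
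Wherever $c_\GG$ and $c_\HH$ agree, $c_\DD$ agrees with them. Hence $v$ is the only neighbor of $v'$ and of $v''$ in $\DD$, and $v'\to v\leftarrow v''$. For every set $T$ of other nodes we therefore have
\[
c_\DD(T\cup\{v,v',v''\})=\ind{T\subseteq\pa_\DD(v)},
\]
and the same holds for $\GG$ and $\HH$. Taking expectations and applying inclusion-exclusion gives (1). In (2), the events $\pa_\DD(v)=\pa_\GG(v)$ and $\pa_\DD(u)=\pa_\HH(u)$ are disjoint and have probability $1/2$ each, so they are complementary.
\end{proof}

\subsection{Planar Skeletons}\label{subsec:planar}

All formulas are in conjunctive normal form, with no variable repeated in a clause. A formula is \emph{two-sided} if every variable occurs in it and every clause has both a positive and a negative literal. Then $\zero$ and $\one$ are among its solutions.

Let $\varphi$ be two-sided, with variables $x_1,\dots,x_k$ and clauses $K_1,\dots,K_m$. For each $j$, fix a set $I_j\subseteq[k]$ containing the indices of the variables of $K_j$. We define a graph $G_\varphi$ with a node $z_i$ for each $i\in[k]$, and nodes $s_{ij},t_{ij},z_{ij}$ whenever $i\in I_j$. All these nodes are said to have \emph{index} $i$. The edges are as follows.
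\begin{itemize}
\item The $i$th \emph{wire} is the path $z_i,s_{ij_1},z_{ij_1},s_{ij_2},z_{ij_2},\dots$, where $j_1<j_2<\cdots$ are the $j$ with $i\in I_j$.
\item The $j$th \emph{ring} is the cycle $s_{i_1j},t_{i_1j},s_{i_2j},t_{i_2j},\dots$, where $i_1<i_2<\cdots$ are the elements of $I_j$.
\item Two new leaves are attached to each of the nodes above.
\end{itemize}
The graph is bipartite, with the $s$-nodes on one side and the $t$- and $z$-nodes on the other. If $I_j=[k]$ for all $j$, it is also planar: draw the rings as concentric circles and the wires radially.

For $x\in\{0,1\}^k$, orient $G_\varphi$ as follows and call the result $\DD_x$. Each leaf points to its neighbor. The edges of the $i$th wire point away from the $z$-nodes if $x_i=1$, and towards them if $x_i=0$. The edges of the $j$th ring follow the listed cyclic order, except that $t_{ij}\to s_{ij}$ when $K_j$ contains a true literal of $x_i$.

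A $z$-node has either no children or only leaves as parents. So any directed cycle is a ring, and the $j$th ring is a directed cycle exactly when $K_j$ is false. Hence $\DD_x$ is a DAG if and only if $x$ is a solution of $\varphi$.

\begin{proposition}\label{prop:formula}
The map $x\mapsto c_{\DD_x}$ on the solutions of $\varphi$ extends to an injective affine map. The mixtures for $\DD_\zero$ and $\DD_\one$ are exactly the DAGs $\DD_x$, where $x$ is a random solution with expectation $\frac12\one$.
\end{proposition}

\begin{proof}
The parent set of a node of index $i$ depends only on $x_i$, so \eqref{eq:imset} is affine in $x$. The coordinate indexed by $z_i$, its two leaves and its neighbor on the wire equals $1-x_i$, which gives injectivity. It also follows that the stated random DAGs are mixtures.

Conversely, every node other than a leaf is anchored. The nodes of index $i$ whose parent sets differ in $\DD_\zero$ and $\DD_\one$ are connected by edges with opposite directions in these two DAGs. By Lemma~\ref{lem:anchor}, in a mixture they all follow $\DD_\zero$ or all follow $\DD_\one$, each with probability $1/2$. So the mixture is $\DD_x$ for a random $x$ with expectation $\frac12\one$, and $x$ is a solution by acyclicity.
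\end{proof}

Given formulas $\psi$ and $\psi'$ in variables $w_1,\dots,w_d$, introduce two new variables $a$ and $b$. Let $\varphi(\psi,\psi')$ consist of the clauses
\[
\neg a\vee\neg b\vee w_i,\qquad a\vee b\vee\neg w_i,\qquad\neg a\vee b\vee K,\qquad a\vee\neg b\vee K',
\]
for all $i\in[d]$, all clauses $K$ of $\psi$ and all clauses $K'$ of $\psi'$. This formula is two-sided. Its solutions $(a,b,w)$ are $\zero$, $\one$, the vectors $(1,0,w)$ with $w$ solving $\psi$, and the vectors $(0,1,w)$ with $w$ solving $\psi'$.

\begin{theorem}\label{thm:universal}
Every $0/1$-polytope is affinely isomorphic to a face of $\CIM_G$ for some planar bipartite graph $G$. Deciding whether two DAGs with a common planar bipartite skeleton $G$ give an edge of $\CIM_G$ is coNP-hard.
\end{theorem}

\begin{proof}
Given $\psi$, obtain $\psi'$ by negating every literal, and construct $G_\varphi$ for $\varphi=\varphi(\psi,\psi')$ with all $I_j=[k]$. This takes polynomial time. The solutions of $\varphi$ are closed under $x\mapsto\one-x$, so each of them occurs in a random solution with expectation $\frac12\one$. By Lemma~\ref{lem:mixture} and Proposition~\ref{prop:formula}, the smallest face containing $c_{\DD_\zero}$ and $c_{\DD_\one}$ is isomorphic to the convex hull of all solutions of $\varphi$. It is an edge if and only if $\psi$ is unsatisfiable. Its face given by $a=1$, $b=0$ is the convex hull of the solutions of $\psi$, and these can be any subset of $\{0,1\}^d$.
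\end{proof}

\subsection{The Whole Polytope}

Proposition~\ref{prop:face} has no analogue when the skeletons differ. A clique of $\GG$ that is absent from $\HH$ gives exponentially many coordinates on which a mixture must balance. We will use these coordinates to pass information between the outcomes of the mixture.

\begin{theorem}\label{thm:exp}
Given two DAGs $\GG$ and $\HH$ on $[p]$, it is EXPTIME-complete to decide whether $\conv(c_\GG,c_\HH)$ is an edge of $\CIM_p$.
\end{theorem}

By the time hierarchy theorem, the problem is therefore not solvable in polynomial time. Unless $\mathrm{NP}=\mathrm{EXPTIME}$, it lies in neither NP nor coNP.

The problem belongs to EXPTIME, since condition (3) of Lemma~\ref{lem:mixture} is a linear program of size $2^{O(p^2)}$. As EXPTIME is closed under complement, hardness follows from Lemma~\ref{lem:stationary} and Proposition~\ref{prop:registers} below.

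Let $\Sigma=\{0,1\}^n$ with $n\ge2$. We call a probability distribution $\nu$ on $\Sigma$ \emph{stationary} for a relation $\cR\subseteq\Sigma^4$ if there is a random element $(Y_1,\dots,Y_4)$ of $\cR$ in which every $Y_r$ has law $\nu$.

\begin{lemma}\label{lem:stationary}
It is EXPTIME-hard to decide whether a relation $\cR$, given by a Boolean circuit, has a stationary distribution.
\end{lemma}

\begin{proof}
Fix a deterministic one-tape Turing machine that runs in exponential time, and an input. We use the standard computation table $\tau(t,i)$, $0\le t,i<N$, where $\log N$ is polynomial in the input length. Row $t$ is the configuration at time $t$, an entry records a tape symbol and possibly a state, and a halting configuration is repeated. For a fixed function $f$ we have
\[
\tau(t+1,i)=f\bigl(\tau(t,i-1),\tau(t,i),\tau(t,i+1)\bigr)\qquad(t<N-1).
\]
We take $N$ so large that indices may be read modulo $N$ and the machine has halted in the last row.

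Encode triples $(t,i,\text{entry})$ as words of $\Sigma$. Let $\cR$ consist of the tuples
\[
\bigl((t+1,i,\delta),\ (t,i-1,\alpha),\ (t,i,\beta),\ (t,i+1,\gamma)\bigr)
\]
such that either $t<N-1$ and $\delta=f(\alpha,\beta,\gamma)$, or $t=N-1$, $\delta=\tau(0,i)$ and $\beta$ does not carry the rejecting state. A circuit for $\cR$ can be built in polynomial time.

If the machine accepts, choose $(t,i)$ uniformly and fill in the entries from $\tau$. This gives a stationary distribution. Conversely, let $\nu$ be stationary. Under $\nu$, the law of the position $(t,i)$ is invariant under shifting either coordinate, so it is uniform. Every triple in the support of $\nu$ is the first component of a tuple in $\cR$ whose other components are also in the support. By induction on $t$, all these triples have the form $(t,i,\tau(t,i))$. Every entry of the last row thus appears in the third component of a tuple in $\cR$, so the machine does not reject.
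\end{proof}

\begin{proposition}\label{prop:registers}
From a circuit of size $L\ge n$ for $\cR$, one can construct in polynomial time DAGs $\GG$ and $\HH$ on $O(L)$ nodes, with different skeletons, such that $\conv(c_\GG,c_\HH)$ is not an edge if and only if $\cR$ has a stationary distribution.
\end{proposition}

\begin{proof}
\textbf{The construction.} Let $C_1,\dots,C_4$ be disjoint copies of $[n]\times\{0,1\}$. We call them \emph{registers} and write $C$ for their union. For $\sigma\in\Sigma$, let $S_r(\sigma)\subseteq C_r$ be the copy of $\{(i,\sigma_i)\colon i\in[n]\}$. Take a variable $x_v$ for each $v\in C$, and call $v$ \emph{on} if $x_v=0$ and \emph{off} if $x_v=1$. Take also one variable for each gate of the circuit, whose gates have fan-in at most two.

Let $\psi$ state that for some $\sigma$, the on-nodes of $C_r$ form $S_r(\sigma)$ for every $r$. It does not constrain the gate variables. Let $\psi'$ state that the off-nodes of $C_r$ form $S_r(\sigma_r)$ for some $(\sigma_1,\dots,\sigma_4)\in\cR$, and that the gate variables have their correct values on this input. Both formulas need only $O(L)$ clauses of size at most three. Put $\varphi=\varphi(\psi,\psi')$. We call a solution with $(a,b)=(1,0)$ a \emph{writer} of $\sigma$, and a solution with $(a,b)=(0,1)$ a \emph{reader} of $(\sigma_1,\dots,\sigma_4)$.

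Construct $G_\varphi$ with each $I_j$ as small as possible, so that it has $O(L)$ nodes. Add the nodes of $C$, a node $\ell_v$ for each $v\in C$, and a node $h$. Give each $\ell_v$ and $h$ two leaves as parents. An \emph{extension} of an assignment $x$ is a directed graph obtained from $\DD_x$ and these new nodes by adding the following arcs.
\begin{itemize}
\item Join $\ell_v$ to the first $z$-node on the wire of $x_v$, and join $h$ to the first $z$-node on the wire of $a$. Direct these edges by the rule for the edges of that wire.
\item If $a=1$, add $\ell_v\to h$ for all $v\in C$.
\item If $v$ is off, add $\ell_v\to v$ and $h\to v$.
\item If $v$ is on, add $v\to\ell_v$, and give $v$ any set of parents in its own register.
\end{itemize}
Only the last item involves a choice. As before, no $z$-node lies on a directed cycle. So a directed cycle is a ring, or uses only the nodes $v\in C$, $\ell_v$ and $h$.

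Let $\GG$ be an extension of $\zero$ in which each register is a complete DAG, and let $\HH$ be the extension of $\one$. Both are acyclic. Every node outside $C$ is anchored or is an anchor.

\smallskip
\textbf{From a stationary distribution to a mixture.} Let $Y=(Y_1,\dots,Y_4)\in\cR$ have all marginals equal to $\nu$. With probability $1/2$, let $x$ be the reader of $Y$. Otherwise, let $x$ be the writer of $Y_1$ whose gate variables are the negations of those of this reader. Since $Y_1$ and $Y_r$ have the same law, every variable has expectation $1/2$.

Extend $x$ to $\DD$ by putting a complete DAG on the on-nodes of each register. For a reader, also make each off-node a parent of all on-nodes of its register. Then $\DD$ is acyclic. Indeed, writing $u$ for off-nodes and $v$ for on-nodes, we can list the relevant nodes in the order $\ell_u,v,\ell_v,h,u$ for a writer, and $h,\ell_u,u,v,\ell_v$ for a reader.

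In \eqref{eq:imset}, the nodes outside $C$ and the off-nodes contribute in expectation the average of what such nodes contribute for $\GG$ and $\HH$. The on-nodes contribute only to sets $S$ inside one register $C_r$, and for these
\[
\mathbb E\,c_\DD(S)=\tfrac12\Pr[S\subseteq S_r(Y_1)]+\tfrac12\Pr[S\not\subseteq S_r(Y_r)]=\tfrac12 .
\]
As $c_\GG(S)=1$ and $c_\HH(S)=0$, we see that $\DD$ is a mixture. Its registers are neither complete nor edgeless, so it is not Markov equivalent to $\GG$ or $\HH$. Hence $\conv(c_\GG,c_\HH)$ is not an edge.

\smallskip
\textbf{Every mixture is an extension.} Now let $\DD$ be any mixture. The nodes $\ell_v$ and $h$ are joined to their wires by edges with opposite directions in $\GG$ and $\HH$. So, as in Proposition~\ref{prop:formula}, Lemma~\ref{lem:anchor} gives a random solution $x$ with expectation $\frac12\one$ such that each node outside $C$ has the parents it has in an extension of $x$. Subtracting the contributions of these nodes from \eqref{eq:imset}, we find for $|S|\ge2$ that
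\[
\sum_{v\in S\cap C}\Pr\bigl[S\setminus\{v\}\subseteq\pa_\DD(v)\bigr]=
\begin{cases}
1/2&\text{if $S$ lies in one register,}\\
1/2&\text{if $v\in S\subseteq\{v,\ell_v,h\}$ for some $v\in C$,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $v\in C$. Taking for $S$ the union of $\{v\}$ and a possible value of $\pa_\DD(v)$ shows that $\pa_\DD(v)$ lies either in the register of $v$ or in $\{\ell_v,h\}$. Moreover, each non-empty subset of $\{\ell_v,h\}$ is contained in $\pa_\DD(v)$ with probability $1/2$. Thus $\pa_\DD(v)=\{\ell_v,h\}$ with probability $1/2$, and otherwise $\pa_\DD(v)$ lies in the register. The first event is impossible when $x_v=0$, for then $v\to\ell_v$. It therefore coincides with the event $x_v=1$, and $\DD$ is an extension of $x$.

\smallskip
\textbf{From a mixture to a stationary distribution.} Since $\mathbb Ea=\mathbb Eb=1/2$, writers and readers have the same total probability $\rho$, and $\zero$ and $\one$ have probability $1/2-\rho$ each.

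We count the arcs of $\DD$ inside $C_r$, all of which end in on-nodes. There are at most $\binom{2n}2$ if $x=\zero$, none if $x=\one$, and at most $\binom n2+n^2$ for a reader. For a writer there are at most $\binom n2$, because the path $v\to\ell_v\to h\to u$ prevents an off-node $u$ from being a parent of an on-node $v$. The expected number is therefore at most
\[
\Bigl(\frac12-\rho\Bigr)\binom{2n}2+\rho\Bigl(2\binom n2+n^2\Bigr)=\frac12\binom{2n}2 .
\]
For a mixture it equals this value, so all four bounds are always attained. In particular, $c_\DD=c_\GG$ when $x=\zero$, and $c_\DD=c_\HH$ when $x=\one$. If $\DD$ takes any other imset, then $\rho>0$.

Fix $r$ and $\sigma$, and let $S=S_r(\sigma)$. Because the bounds are attained, a writer has $c_\DD(S)=1$ exactly when it writes $\sigma$, and a reader has $c_\DD(S)=0$ exactly when $\sigma_r=\sigma$. Hence
\[
\tfrac12=\mathbb E\,c_\DD(S)=\bigl(\tfrac12-\rho\bigr)+\Pr[\text{writer of }\sigma]+\rho-\Pr[\text{reader with }\sigma_r=\sigma],
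\]
and the last two probabilities are equal. So, conditioned on $x$ being a reader, the tuple that is read is a random element of $\cR$ with four equal marginals. Their common law is that of the written word, conditioned on $x$ being a writer. This law is stationary.
\end{proof}

By Theorem~\ref{thm:main}, a non-edge of $\CIM_G$ is always explained by at most $p$ other vertices. For $\CIM_p$, Carath\'eodory's theorem gives the bound $2^p$, and this is optimal up to the constant in the exponent.

\begin{corollary}
There is an $\varepsilon>0$ such that for all large $p$ the polytope $\CIM_p$ has a non-edge that does not meet the convex hull of any $2^{\varepsilon p}$ or fewer other vertices.
\end{corollary}

\begin{proof}
Identify $\Sigma$ with $\mathbb Z/2^n\mathbb Z$ and take $\cR=\{(\sigma+1,\sigma,\sigma,\sigma)\colon\sigma\in\Sigma\}$. It has a circuit of size $O(n)$, and its unique stationary distribution is uniform. By the last step of the proof above, a mixture that takes a value other than $c_\GG$ and $c_\HH$ includes a writer of each of the $2^n$ words. These have distinct skeletons. The number of nodes is $O(n)$, and isolated nodes may be added.
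\end{proof}

\section{Examples}\label{sec:examples}

We first check that Section~\ref{sec:skeletons} gives back the theorem on trees. We then turn to the two remaining questions on the rhombus criterion.

\subsection{Trees}

Let $G$ be a tree, and let $T$ be the smallest subtree containing $\Delta$. An arc is \emph{essential} if it occurs in all Markov equivalent DAGs. The pair $\GG,\HH$ is an \emph{essential flip} if every edge of $T$ is essential in both, with opposite directions. By \cite[Theorem 2.7]{LRS22}, these pairs are exactly the edges of $\CIM_G$.

If the pair is not an essential flip, then after passing to equivalent DAGs some edge of $T$ has the same direction in both. Deleting it splits $\Delta$ into two proper switches, which is the argument of \cite{LRS22}. The other direction has the following short proof.

Let $\DD$ be a mixture for an essential flip. By Proposition~\ref{prop:face}, $\pa^*_\DD=P_A$ for a random switch $A$ that contains each node of $\Delta$ with probability $1/2$. In a tree, $\pa^*_\DD(v)$ is $\pa_\DD(v)$ if $v$ has at least two parents, and is empty otherwise. We claim that each arc $u\to v$ of $\GG$ in $T$ occurs in $\DD$ with probability at least $1/2$, and argue by induction along $\GG$.

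If $\GG$ has a v-structure at $u$ or $v$, then the arc is present whenever that node is outside $A$. Otherwise, by \cite[Proposition 2.1]{LRS22}, $u$ has a unique parent $w$ and descends from a v-structure. If $w\in T$, then $w\notin P_A(u)$. So $w\to u$ in $\DD$ forces $u\to v$, and induction applies. If $w\notin T$, the path from the v-structure to $w$ avoids $\Delta$. Then $w\to u$ always holds in $\DD$, and $u\notin A$ forces $u\to v$. This proves the claim.

By symmetry, for each edge $e$ of $T$, the event $E_e$ that $e$ is directed as in $\GG$ has probability exactly $1/2$. A node $v\in\Delta$ has a v-structure in $\GG$ or in $\HH$. So for $e\ni v$, one of the events $E_e$ and $\{v\notin A\}$ implies the other, and they coincide. A node of $T$ outside $\Delta$ has no v-structure in either DAG. It thus lies on exactly two edges of $T$, one entering and one leaving it in $\GG$, and the event of the first implies that of the second. Hence all these events coincide, $A$ is always $\emptyset$ or $\Delta$, and we have an edge.

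\subsection{A Series-Parallel Skeleton}

The rhombus criterion holds for skeletons of treewidth one \cite{LRS22}, and this cannot be extended to treewidth two.

\begin{proposition}
There is a graph $G$ of treewidth two such that $\CIM_G$ does not satisfy the rhombus criterion.
\end{proposition}

\begin{proof}
Take nodes $b_1,b_2,b_3$, and for each ordered pair $i\neq j$ in $[3]$ take nodes $a_{ij}$, $m_{ij}$, $l_{ij}$. Let $\GG$ have the arcs
\[
b_i\to m_{ij}\leftarrow a_{ij},\qquad b_j\to a_{ij}\to l_{ij},
\]
and let $\HH$ be $\GG$ with every arc reversed. The skeleton is a subdivision of a triangle with doubled edges, with leaves attached. It has treewidth two and is triangle-free. The set $\Delta$ is the disjoint union of the three sets $X_i=\{b_i\}\cup\{a_{ij},m_{ij}\colon j\neq i\}$.

Reversing the arcs of $\GG$ incident to $b_i$ or to some $a_{ij}$, for one fixed $i$, gives a DAG which shows that $X_i$ is a switch. So $X_1,X_2,X_3$ is a balanced family, and the pair is not an edge.

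A switch containing $b_i$ or $a_{ij}$ must contain $m_{ij}$, since otherwise an edge would get both directions. Hence if two switches partition $\Delta$, both are unions of sets $X_i$. But $X_1\cup X_2$ is not a switch, as it forces $a_{13}\to b_3\leftarrow a_{23}$ while prescribing no v-structure at $b_3$. By symmetry and Theorem~\ref{thm:main}, there is no rhombus.
\end{proof}

We do not determine exactly which skeletons satisfy the rhombus criterion.

\subsection{The Chordal Graph Polytope}

For an undirected graph $\Gamma$, let $c_\Gamma(S)=1$ if $S$ is a clique and $c_\Gamma(S)=0$ otherwise, where $|S|\ge2$. The \emph{chordal graph polytope} $\CGP_p$ is the convex hull of the vectors $c_\Gamma$ for chordal graphs $\Gamma$ on $[p]$. The following disproves the conjecture in \cite[Section 3]{LR23}.

\begin{theorem}
For all sufficiently large $p$, the polytope $\CGP_p$ does not satisfy the rhombus criterion.
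\end{theorem}

\begin{proof}
Consider the formula
\[
\varphi=(x_1\vee\neg x_2\vee\neg x_3)\wedge(\neg x_1\vee x_2\vee\neg x_3)\wedge(\neg x_1\vee\neg x_2\vee x_3),
\]
whose solutions are $\zero$, $\one$ and the three unit vectors. For each variable take three sets of six nodes, called \emph{blocks}, labeled $1,0,1$ in this order. Consecutive blocks of a variable share one node, and blocks are otherwise disjoint. Assign the three occurrences of the variable to its three blocks, so that each label is the value that makes the literal false.

We add \emph{fixed} edges, which form a matching and avoid the shared nodes. Join each two consecutive blocks by one fixed edge. In each block choose two further nodes $s$ and $t$. For each clause, join the node $t$ of each of its three blocks to the node $s$ of the next, cyclically.

Let $\Gamma_x$ consist of the fixed edges and a clique on each block whose label is the value of its variable. These cliques are disjoint, and a fixed edge between consecutive blocks always has an end of degree one. So a cycle not contained in a block must pass through all three blocks of one clause. This is possible exactly when the clause is false, and then its nodes $s$ and $t$ form a chordless $6$-cycle. Thus $\Gamma_x$ is chordal if and only if $x$ solves $\varphi$. Every clique is a fixed edge or lies in a block, so $x\mapsto c_{\Gamma_x}$ is affine and injective.

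Let $\Gamma$ be a mixture for $\Gamma_\zero$ and $\Gamma_\one$. It contains the fixed edges, and its other edges lie in blocks. For a pair $e$ in a block $B$ we have $c_\Gamma(e)\ge c_\Gamma(B)$, and both sides have expectation $1/2$. So each block is complete or edgeless, with probability $1/2$ each. Consecutive blocks are never both complete, since their shared node and their fixed edge would form a triangle present in neither $\Gamma_\zero$ nor $\Gamma_\one$. Hence exactly one of them is complete, and $\Gamma=\Gamma_x$ for a random solution $x$.

The three unit vectors sum to $\one$, so $c_{\Gamma_\zero}$ and $c_{\Gamma_\one}$ are not adjacent. No two solutions other than $\zero$ and $\one$ sum to $\one$, so there is no rhombus. Adding isolated nodes covers all larger $p$.
\end{proof}

\section{Applications}\label{sec:applications}

An algorithm that walks along the edges of $\CIM_G$ raises two questions: how many steps it may need, and how hard it is to recognize a step.

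\subsection{The Diameter}

A node is \emph{simplicial} if its neighbors form a clique.

\begin{theorem}\label{thm:diameter}
For every graph $G$ on $[p]$, the diameter of $\CIM_G$ is at most the number of non-simplicial nodes of $G$. In particular, it is at most $p$.
\end{theorem}

\begin{proof}
Naddef \cite{N89} proved that a $d$-dimensional $0/1$-polytope has diameter at most $d$. By Proposition~\ref{prop:face}, the distance between $c_\GG$ and $c_\HH$ is therefore at most $|\Delta|$. A simplicial node is never the center of a v-structure, so it is not in $\Delta$.
\end{proof}

This proves the conjecture of Restadh \cite{R23}, who obtained the same bound for trees. The order of growth is optimal, as he showed that the path on $p$ nodes gives diameter at least $\lfloor(p-1)/2\rfloor$.

\subsection{Recognizing Edges}

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal C$ be a minor-closed class of graphs. Consider the problem of deciding whether two DAGs with a common skeleton $G\in\mathcal C$ give an edge of $\CIM_G$. If $\mathcal C$ has bounded treewidth, the problem is solvable in polynomial time. Otherwise it is coNP-complete.
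\end{theorem}

\begin{proof}
For any $G$, a non-edge is certified by at most $|\Delta|$ proper switches as in Theorem~\ref{thm:main}. The certificate is checked using Proposition~\ref{prop:obstruction} and a small linear program, so the problem is in coNP. The graphs without a given planar minor have bounded treewidth \cite{RS86}. So if $\mathcal C$ has unbounded treewidth, it contains every planar graph, and Theorem~\ref{thm:universal} gives hardness.

Now let the treewidth be bounded. Record $\Delta$, the ties, and the relations $u\in\pa^*_\GG(v)$ and $u\in\pa^*_\HH(v)$ as labels on the nodes and edges of $G$. By Proposition~\ref{prop:obstruction}, a fixed formula of monadic second-order logic then expresses that $A$ is a proper switch. On labeled graphs of bounded treewidth, a node set of maximum weight satisfying such a formula can be found in polynomial time, or shown not to exist \cite{ALS91}. Hence we can optimize linear functions over the polytope in \eqref{eq:balanced} in polynomial time. Its vertices have polynomial encoding length, so by the equivalence of optimization and separation \cite{GLS88} we can decide in polynomial time whether it contains $\zero$.
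\end{proof}

\end{document}
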